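# Exact Memory and Rejuvenation in a Spherical Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Langevin dynamics of a mean-field spherical spin glass is analysed for thermal histories that contain halts, shifts and cycles. The model has an interaction of high degree $p$ in addition to arbitrary interactions of fixed degree. For $p\to\infty$, and without any ageing ansatz, we show that the high-degree term acts on the others only through a clock. The rate of the clock is calculated at high temperature and is exactly zero at low temperature. A cold interval starts a new relaxation that is independent of the earlier wait time, yet it drops out of the history on re-heating. Any number of halts can be stored by adding further degrees. A halt lowers the field cooled magnetisation by an explicit amount, which is preserved on further cooling.

PACS numbers: 75.40.Gb, 75.50.Lk, 75.10.Nr

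## I. INTRODUCTION

Memory and rejuvenation in spin glasses are well established by experiments [1,2] and simulations [3]. In Cu(Mn), Djurberg, Jonason and Nordblad [1] found that a halt during cooling lowers the field cooled (FC) magnetisation, and that the reduction survives at lower temperatures. The zero field cooled (ZFC) response at those temperatures ignores the halt, but on re-heating the sample resumes its interrupted relaxation. Hierarchical trap models reproduce such effects from postulated hopping rates [4]. They have also been attributed to the successive freezing of length scales [5], for which multiscale random potentials provide a static model and conjectures on the dynamics [6].

The closest microscopic theory is that of Cugliandolo and Kurchan [7], for spherical models with full replica symmetry breaking. They assume separated time scales and argue that a temperature cycle restarts the fast ones and reparametrises the time of the slow ones. The reparametrisation is left undetermined. The effective age is thus only placed between the total time and the time spent at the upper temperature, and perfect memory is not derived. Recent results on the long-time dynamics of spherical models, rigorous [8] or asymptotic [9], concern the state reached at a fixed final temperature.

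In this paper we prove that such a reparametrisation exists for mixtures of widely separated degrees, and we calculate it. For a sufficiently deep cycle the memory is perfect, even if the cold interval is much longer than the halt. We also derive rejuvenation, multiple memories, and the sign and size of the step in the FC magnetisation. To our knowledge these properties have not previously been derived from the dynamical equations of a mean-field spin glass without an ansatz.

The mechanism is that the high-degree interaction roughens the energy landscape on a small scale. At high temperature the roughness only adds friction. At low temperature it forms a glass of its own, which holds the large-scale configuration in place until it melts.

## II. MODEL

The spins obey $\sum_iS_i^2=N$. The Hamiltonian $\mathcal H$ is a centred Gaussian function with covariance $N\nu(S\cdot S'/N)$, where

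$$\nu=\nu_0+\nu_p,\qquad \nu_p(q)=a^2q^p. \tag{1}$$

Here $\nu_0$ is any polynomial with non-negative coefficients and no term of degree below two. The spins start from the uniform distribution and follow Langevin dynamics at temperature $T(t)$ for $0\le t\le t_f$.

Our starting point is the standard description of the limit $N\to\infty$ [7,10]; Refs. [8,11] give rigorous derivations at constant temperature. For $t\ge s$ the correlation $C$ and the response $R$ satisfy

$$[\partial_t+\mu(t)]R(t,s)=\int_s^t\Sigma(t,u)R(u,s)\,du, \tag{2}$$

$$[\partial_t+\mu(t)]C(t,s)=\int_0^t\Sigma(t,u)C(u,s)\,du+\int_0^s\nu'(C(t,u))R(s,u)\,du, \tag{3}$$

$$\mu(t)=T(t)+\int_0^t\big[\Sigma(t,u)C(t,u)+\nu'(C(t,u))R(t,u)\big]du. \tag{4}$$

Here $\Sigma=\nu''(C)R=\Sigma_0+\Sigma_p$ and $C(t,t)=R(t,t)=1$. The function $C$ is symmetric, and $R(t,s)=0$ for $t<s$. The energy per spin is $E(t)=-\int_0^t\nu'(C)R\,du$. Moreover, $C$ is the covariance of the effective spin

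$$x(t)=R(t,0)x_0+\int_0^tR(t,u)\big[(\xi_0+\xi_p)\,du+\sqrt{2T}\,dB\big]. \tag{5}$$

The four Gaussian sources are independent: $x_0$ has unit variance, $B$ is a Brownian motion, and $\xi_0,\xi_p$ have covariances $\nu_0'(C),\nu_p'(C)$. As long as $C,R\ge0$, we have $R(t,s)\ge e^{-\int_s^t\mu}$ and $C(t,s)\ge R(t,0)R(s,0)$. Both functions therefore stay positive.

Two procedures are described by $\chi(t,s)=\int_s^tR(t,u)\,du$, taken to be zero for $t\le s$.

(i) A weak field $H$ applied at time $s$ gives $M_{ZFC}=H\chi(t,s)$.

(ii) A weak field applied throughout gives $M_{FC}=H\chi(t,0)$.

A history is called *admissible* if it consists of finitely many closed pieces, on each of which $T$ is positive and Lipschitz and either $T>4a$ (*warm*) or $T<a/2$ (*cold*). The first piece is warm, and $T$ may jump between pieces.

For $T>4a$, let $g_T$ solve the mode-coupling equation

$$g_T'(\tau)+\frac{a^2}{T}\int_0^\tau e^{-g_T(\tau-v)}g_T'(v)\,dv=T,\qquad g_T(0)=0, \tag{6}$$

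and define a friction and a clock by

$$\eta(T)=1+\frac{a^2}{T}\int_0^\infty e^{-g_T(\tau)}d\tau,\qquad \theta(t)=\int_0^t\frac{du}{\eta(T(u))}. \tag{7}$$

On cold pieces we set $1/\eta=0$. The proof below shows that $g_T$ exists and that $\eta$ is finite for $T>4a$.

## III. RESPONSE FUNCTION

Let $C^0,\chi^0$ be the solution for $\nu_0$ alone, with $\theta$ as its time and with the temperature history expressed in $\theta$. The cold pieces are absent from this history.

**Theorem 1 (memory).** *For every admissible history, uniformly on $0\le s\le t\le t_f$,*

$$\lim_{p\to\infty}C(t,s)=C^0(\theta(t),\theta(s)),\qquad \lim_{p\to\infty}\chi(t,s)=\chi^0(\theta(t),\theta(s)). \tag{8}$$

The proof rests on two lemmas, valid for any history of bounded variation with $T$ bounded away from zero. Below, $K$ and $c$ are positive constants independent of $p$. Put

$$g(t,s)=p[1-C(t,s)],\qquad L(t,s)=2p\int_s^tT(u)R(t,u)^2du.$$

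The Brownian components of $x(t)$ and of $x(t)-x(s)$ give $L\le p$ and $L\le2g$.

### Influence of the past

At $s=t$ the first lemma is, for large $p$, the threshold-energy bound that Sellke [8] obtained by another method. We need its decay for $s<t$.

**Lemma 1.** *Let $p\ge3$, and let $n$ be the even member of $\{p-2,p-1\}$. Then*

$$e(t,s):=\int_0^s\nu_p'(C(t,u))R(t,u)\,du\le2a\sqrt{p/n}\;e^{-nL(t,s)/2p}. \tag{9}$$

*Proof.* Regard the Gaussian variables as vectors, with the covariance as scalar product. Let $P_u$ and $Q_u$ project on the closed spans of $x$ and of $\xi_p$ up to time $u$.

The family $P_u$ is strongly continuous. From the left this follows from the continuity of $x$. From the right, consider $\int_u^{u+\epsilon}f\,dx$ for a step function $f$. Its norm is $O(\|f\|_2)$. Its Brownian kernel on $(u,u+\epsilon)$ is $\sqrt{2T}f$, up to an error of norm $O(\epsilon\|f\|_2)$. The distance of a vector in the range of $P_{u+\epsilon}$ from the range of $P_u$ is therefore bounded by a multiple of its Brownian component on $(u,u+\epsilon)$. For a fixed vector this component vanishes with $\epsilon$.

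Put $z=x(t)$, $q(u)=|P_uz|^2$ and $w=\int_0^tR(t,u)\xi_p(u)\,du$. Identify $\xi_p(u)$ isometrically with $a\sqrt p\,x(u)^{\otimes(p-1)}$, and set

$$\zeta=a\sqrt p\,(P_sz)^{\otimes n}\otimes z^{\otimes(p-1-n)}.$$

The product $\langle\zeta,\xi_p(u)\rangle$ equals $\nu_p'(C(t,u))$ for $u\le s$. It is non-negative for all $u$, since $n$ is even. Hence $e(t,s)\le\langle\zeta,w\rangle$.

Define

$$b(u)=1-q(\min(u,s))-L(t,s)/p,\qquad A^2=a^2p\,e^{-nL(t,s)/p}.$$

Replacing $P_s$ by $P_{\min(u,s)}$ in $\zeta$ does not change $Q_u\zeta$. Also, $z-P_uz$ has the orthogonal components $(1-Q_u)w$ and $\int_u^t\sqrt{2T}R\,dB$. It follows that

$$F:=|Q_u\zeta|^2\le A^2e^{-nb(u)},\qquad U:=|(1-Q_u)w|^2\le b(u).$$

For $u>s$ the second bound uses the monotonicity of $U$.

Choose $0=u_1<\dots<u_k=t$ so that $b$ changes by at most $\epsilon$ in each step. Let $F_j,U_j$ be the values at $u_j$, and add $F_0=0$ and $U_0=|w|^2\le b(0)$. Then $F_j\le A^2e^{-n(U_{j-1}-\epsilon)}$. Two applications of the Cauchy–Schwarz inequality give

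$$\langle\zeta,w\rangle^2\le\sum_j\frac{F_j-F_{j-1}}{\sqrt{F_j}}\;\sum_j\sqrt{F_j}\,(U_{j-1}-U_j)\le2A\cdot Ae^{n\epsilon/2}\int_0^\infty e^{-nU/2}dU.$$

As $\epsilon\to0$ we obtain $\langle\zeta,w\rangle\le2A/\sqrt n$. ∎

The second lemma adapts the entropy-production bound of Cugliandolo, Dean and Kurchan [12].

**Lemma 2.** *There is a measure $D$ on $[0,t_f]$, of mass at most $K$, such that*

$$\int_s^t|\partial_ug(t,u)+pT(u)R(t,u)|\,du\le\big[2p(t-s)\,\bar g\,D[s,t]\big]^{1/2}, \tag{10}$$

*where $\bar g=\max_{s\le u\le t}g(t,u)$.*

*Proof.* At finite $N$, let $\varrho_u$ be the density of $S(u)$ on the sphere, and let $V=-\nabla\mathcal H-T\nabla\log\varrho_u$. Let $\phi_i(S,u)$ be the mean of $S_i(t)$ given $S(u)=S$. Differentiation and an integration by parts give

$$\partial_u\int\varrho_uS_i\phi_i=T\int\varrho_u\nabla S_i\cdot\nabla\phi_i+\int\varrho_u\phi_iV_i.$$

Since $V$ is tangent to the sphere, summing over $i$ and averaging yields

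$$\partial_uC-TR=N^{-1}\mathbb E\big[(S(t)-S(u))\cdot V\big].$$

The Cauchy–Schwarz inequality gives (10) with $D(du)=N^{-1}\mathbb E|V|^2du$.

The entropy per spin obeys $D(du)/T=d\mathcal S-dE/T$, and it is maximal at time zero. After an integration by parts, the mass of $D$ is therefore at most $K\sup|E|$. Let $N\to\infty$ along a subsequence on which $D$ converges weakly. Lemma 1 gives $|E|\le K$, and (10) persists by lower semicontinuity of the total variation. ∎

Equation (10) implies

$$1-C(t,s)\le K\chi(t,s)+2(t-s)D[s,t]. \tag{11}$$

From $L\le2g$ we also have $\chi^2\le K(t-s)(1-C)$. Thus both $1-C$ and $\chi$ are at most $K(t-s)$.

By (5), $C(t,s)$ and $\chi(t,s)$ are Lipschitz in $t$ for the distance $d(t,t')=|x(t)-x(t')|=\sqrt{2[1-C(t,t')]}$. Furthermore, $R(t,\cdot)$ is bounded in $L^2$. We may therefore pass to a subsequence of $p$ along which $C$ and $\chi$ converge uniformly, and $R(t,\cdot)$ and $D$ converge weakly. The limits carry the label $\infty$.

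### A backward walk

Let $\psi(t,s)=\int_0^s\Sigma_p(t,u)\,du$. Hölder's inequality gives

$$\psi(t,s)\le(p-1)\,e(t,s)^{(p-2)/(p-1)}[a^2p\chi(t,0)]^{1/(p-1)}.$$

Hence, for some $\kappa=\kappa_p\to1$,

$$\psi(t,s)\le\Psi(L(t,s)),\qquad \Psi(L)=(2a+o(1))\,p\,e^{-\kappa L/2}. \tag{12}$$

Let $\mu_0$ be the right side of (4) with $\nu_0,\Sigma_0$ in place of $\nu,\Sigma$. Then $\mu=\mu_0+\psi(t,t)+m$, where

$$m(t)=\int_0^t[\nu_p'(C)-(1-C)\nu_p''(C)]R\,du,\qquad -K\log p\le m\le K. \tag{13}$$

The upper bound is (9). For the lower bound, use (12) where $g\le3\log p$, and $\nu_p''\le K/p$ elsewhere.

Define

$$\mathcal A\varphi(t)=\varphi'(t)+\int_0^t\Sigma_p(t,u)[\varphi(t)-\varphi(u)]\,du=\varphi'(t)+\int_0^t\psi(t,u)\varphi'(u)\,du. \tag{14}$$

For $\varphi=\chi(\cdot,s)$ or $\varphi=C(\cdot,s)$, and $t>s$, the equations of motion become

$$\mathcal A\varphi=J-m\varphi+I,\qquad J=j-\mu_0\varphi+\int_0^t\Sigma_0(t,u)\varphi(u)\,du. \tag{15}$$

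For $\chi$, we have $j=1$ and $I=0$. For $C$, the terms $j$ and $I$ are the $\nu_0$ and $\nu_p$ parts of the last integral in (3). In both cases $J$ is bounded and converges pointwise.

The operator $-\mathcal A$ generates a walk on the time axis. It drifts backwards at unit speed, and it jumps from $t$ to $u<t$ at rate $\Sigma_p(t,u)\,du$. Start the walk at $t$. Let $G(t,u)\le1$ be the probability that it passes through $u$, and let $Y_r$ be its first position at or below $r$. Dynkin's formula reads

$$\varphi(t)=\mathbb E\,\varphi(Y_r)+\int_r^tG(t,u)\,\mathcal A\varphi(u)\,du. \tag{16}$$

We also have

$$G(t,s)\ge e^{-\int_s^t\psi(u,s)du},\qquad R(t,s)\ge e^{-K(t-s)}G(t,s). \tag{17}$$

The first bound holds because $\psi(u,s)$ is the rate of jumping over $s$ from $u$. The second is the Feynman–Kac formula for (2), with $\mu_0+m\le K$ and $\Sigma_0\ge0$.

### Warm pieces

Let $[t_0,t_1]$ be warm. We first show that the high-degree term forgets its past, whatever that past was.

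Choose a small $\epsilon$ such that $T'=e^{-2K\epsilon}\min T>4a$. For $\lambda\le\epsilon$, let $\rho(\lambda)$ be the minimum of $G(t,t-\lambda)$ within the piece, and put $\Lambda(\lambda)=2pT'\int_0^\lambda\rho^2$. By (12) and (17),

$$L(t,s)\ge\Lambda(t-s),\qquad \rho(\lambda)\ge\tilde\rho(\lambda):=\exp\Big[-\int_0^\lambda\Psi(\Lambda(v))\,dv\Big].$$

Thus $(\tilde\rho^2)'\ge-\Psi(\Lambda)\Lambda'/(pT')$, and integration gives

$$\rho^2\ge1-\frac1{pT'}\int_0^\infty\Psi(L)\,dL=1-\frac{4a+o(1)}{T'}>0.$$

It follows that $L(t,s)\ge cp(t-s)$ for $t_0\le s\le t\le t_1$, and hence

$$g(t,s)\ge cp(t-s),\qquad e(t,s)+\psi(t,s)/p\le Ke^{-cp(t-s)}. \tag{18}$$

For $s<t_0$ the same bounds hold with $t-t_0$ in place of $t-s$. Since $g\le Kp(t-s)$, both $m$ and $\int_0^t\psi(t,u)\,du$ are bounded on compact subsets of $(t_0,t_1]$.

Next, fix an interior time $t$ that is not an atom of $D^\infty$, and write nearby times as $t+\tau/p$. In these variables $g$ is equicontinuous, because $\sqrt g$ is a distance and $g\le K|\tau-\tau'|$. Let $\tilde g$ be a limit point.

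By (10), $R\,du$ may be replaced by $\partial_uC\,du/T$ on bounded ranges of $\tau$. By (18), the remaining tails are uniformly small. The integrands of $\psi$ and $m$ have the primitives $\nu_p'(C)$ and $-(1-C)\nu_p'(C)$. Therefore

$$p\chi\to\tilde g/T,\qquad \psi/p\to(a^2/T)e^{-\tilde g},\qquad m(t)\to0. \tag{19}$$

On these lags (15) gives $\mathcal A\chi=1+o(1)$. By (14), the limit of this Volterra equation is

$$\partial_\tau\tilde g(\tau,\tau')+\frac{a^2}{T}\int_{\tau'}^\tau e^{-\tilde g(\tau,v)}\partial_v\tilde g(v,\tau')\,dv=T.$$

Gronwall's inequality in the lag shows that the solution is unique. It is consequently translation invariant, so $\tilde g=g_T(\tau-\tau')$.

Equation (6) gives $g_T'\le T$. The bound on $\rho$, for a constant history and $\epsilon\to0$, gives $g_T'\ge T\sqrt{1-4a/T}$. Hence

$$\frac{a^2}{T^2}\le\eta(T)-1\le\frac{a^2}{T^2\sqrt{1-4a/T}}. \tag{20}$$

For every fixed $\varphi\in C^1$ we now have $\mathcal A\varphi\to\eta\varphi'$, almost everywhere and locally boundedly. For interior $r$, (18) gives $Y_r\to r$ in probability. Equation (16) then shows that $G(t,\cdot)\to1/\eta$ weakly on $[r,t]$.

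Apply (16) to the two functions in (15), with $\max(s,t_0)<r<t$. The term $m\varphi$ vanishes by (19), and $I$ is exponentially small by (18). We obtain

$$\varphi^\infty(t)-\varphi^\infty(r)=\int_r^tJ^\infty\,d\theta. \tag{21}$$

By continuity this extends to the endpoints.

### Cold pieces

Let $[t_1,t_2]$ be cold, with maximal temperature $\bar T<a/2$, and assume (8) up to $t_1$. Choose $g_*$ large and then $\delta$ small, so that

$$\frac{a^2}{\bar T}\Big[1-e^{-g_*}-\sqrt{2g_*\delta}\Big]>2a.$$

Divide the piece into $O(p^{2/3})$ cells of length at most $p^{-2/3}$. Call a cell good if its $D$-mass is at most $\delta p^{-1/3}$.

Within a good cell, $g(t,s)<g_*$. Otherwise, take the last $s<t$ with $g(t,s)=g_*$. Then (10) and $\nu_p'\le a^2p$ give

$$\bar T\,e(t,t)\ge\int_s^t\nu_p'(C)\,\partial_uC\,du-a^2\sqrt{2g_*\delta}\ge a^2\Big[1-e^{-g_*}-\sqrt{2g_*\delta}\Big].$$

This contradicts Lemma 1 for large $p$.

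Equation (10) now gives $\chi\le K/p$ within a good cell. By (17) and the Markov property, the walk spends a mean time of at most $K/p$ in each good cell. The other cells have total length $O(p^{-1/3})$. Thus

$$\int_{t_1}^tG(t,u)\,du\le Kp^{-1/3}. \tag{22}$$

The terms $J-m\varphi$ therefore contribute only $O(p^{-1/3}\log p)$ to (16). In particular, $\chi^\infty(t,s)=0$ when both times lie in the cold piece.

We must still exclude that the system retraces its earlier trajectory. Write $d$ for the limiting distance, and put $\theta_1=\theta(t_1)>0$. Consider the compact set

$$\mathcal Z=\{\theta(s):s\le t_1,\ d(s,u)=0\text{ for some }u\in[t_1,t_2]\}.$$

On the cold piece, (11) gives $d(t,s)^2\le4(t-s)D^\infty[s,t]$. The cold trajectory therefore has finite length, and for each $k$ it can be cut into $k$ arcs of diameter at most $K/k$. On the earlier trajectory, the Brownian component of the $\nu_0$ model gives $d(s,s')^2\ge c|\theta(s)-\theta(s')|$. Hence $\mathcal Z$ is covered by $k$ sets of diameter at most $K/k^2$, and has measure zero.

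Suppose that $\mathcal Z\ne\{\theta_1\}$. Then it has a gap $(\theta',\theta'')$, with $\theta'\in\mathcal Z$ and $\theta''\le\theta_1$. Let $s'$ be the last time with $\theta(s')=\theta'$. Let $u_*>t_1$ be the first time in the cold piece at distance zero from $[0,s']$.

The rate of jumps between compact sets at positive distance is exponentially small in $p$. A walk started at $u\in[t_1,u_*)$ thus satisfies $\theta(Y_{t_1})\ge\theta''-o(1)$ in probability. By (16) and (22),

$$\chi^\infty(u,s')\ge\min_{\theta''\le\theta\le\theta_1}\chi^0(\theta,\theta')>0.$$

By continuity this also holds at $u_*$. However, $\chi^\infty(\cdot,s')$ is Lipschitz for $d$ and vanishes on $[0,s']$, so it vanishes at $u_*$. This contradiction proves that $\mathcal Z=\{\theta_1\}$.

Consequently $\theta(Y_{t_1})\to\theta_1$ in probability, and $I$ is exponentially small whenever $\theta(s)<\theta_1$. Equation (16) gives $\varphi^\infty(t)=\varphi^\infty(t_1)$ for these $s$. Letting $\theta(s)\uparrow\theta_1$ yields $C^\infty(t,t_1)=1$. Thus $d$ vanishes on the cold piece, and (8) holds up to $t_2$.

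### Completion of the proof

We use induction over the pieces, and it remains to treat a warm one. Since $d$ vanishes on the earlier cold pieces, $C^\infty$ depends on its arguments only through $\theta$.

Equation (21), summed over the pieces, is a linear Volterra equation for $\chi^\infty(\cdot,s)$. Gronwall's inequality gives

$$|\chi^\infty(t,s)-\chi^\infty(t,s')|\le K|\theta(s)-\theta(s')|.$$

The limiting response therefore has a bounded density with respect to $d\theta$. In the variable $\theta$, (21) is the integrated form of (2)–(4) for $\nu_0$. These equations have only one bounded solution, again by Gronwall's inequality. Every subsequence thus has the limit (8). ∎

### Temperature shifts

Although the clock stops in a cold piece, the system keeps relaxing on the scale $1/p$.

**Theorem 2 (rejuvenation).** *Let an admissible history contain a halt at $T_1>4a$. Interrupt the halt at time $t_1$ by a shift to any $T_2>0$, and write times as $t_1+\tau/p$. Then $g$ and $R$ converge, locally uniformly in $\tau\ge\tau'$ and in measure with respect to $t_1$. The limits $\tilde g,\tilde R$ depend only on $a,T_1,T_2$. They are independent of the wait time, of the earlier history and of $\nu_0$.*

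*Proof.* Every subsequence has a further subsequence along which the measure $D$ of the uninterrupted history converges. It suffices to treat an interior $t_1$ that is not an atom of the limit.

Near $t_1$ and before the shift, $m$ is bounded. The walk representation of (2) and Gronwall's inequality then give $R\le K$. After the shift, $\psi\le Kp$ gives $R\le Ke^{K\tau}$. Equation (2) and its adjoint make $R$ locally equicontinuous in $\tau,\tau'$, and $g$ is equicontinuous as before.

For $\tau\le0$, (19) identifies every limit point:

$$\tilde g=g_{T_1}(\tau-\tau'),\qquad \tilde R=g_{T_1}'(\tau-\tau')/T_1.$$

For $v<0<\tau$, the triangle inequality gives $\sqrt{g(\tau,v)}\ge\sqrt{c|v|}-\sqrt{K\tau}$ while $v$ lies in the halt. Times a fixed distance before $t_1$ contribute exponentially little. We may therefore pass to the limit in (2)–(4) by dominated convergence. For $\tau>0$,

$$\partial_\tau\tilde R(\tau,\tau')=-\tilde e(\tau)\tilde R(\tau,\tau')+a^2\int_{\tau'}^\tau e^{-\tilde g(\tau,v)}\tilde R(\tau,v)\tilde R(v,\tau')\,dv, \tag{23}$$

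$$\partial_\tau\tilde g(\tau,\tau')=T_2+a^2\int_{-\infty}^\tau e^{-\tilde g(\tau,v)}\Big\{\tilde R(\tau,v)\big[1+\tilde g(v,\tau')-\tilde g(\tau,v)-\tilde g(\tau,\tau')\big]-\tilde R(\tau',v)\Big\}dv, \tag{24}$$

where $\tilde e(\tau)=a^2\int_{-\infty}^\tau e^{-\tilde g(\tau,v)}\tilde R(\tau,v)\,dv$.

The $\nu_0$ terms are $O(1/p)$ in (23). In (24) they cancel between (3) and (4), because $d(t,s)\to0$ and $\|R(t,\cdot)-R(s,\cdot)\|_2\le Kd(t,s)$.

Finally, the integrals in (23) and (24) have exponentially decaying weights. Gronwall's inequality for the difference of two solutions, in the norm $\sup_{\tau'}\{|\delta\tilde R|+|\delta\tilde g|/(1+|\tau'|)\}$, gives uniqueness. ∎

The new relaxation is not stationary. At $\tau=0$ the shift changes $\partial_\tau\tilde g$ by $T_2-T_1$ and leaves $\partial_\tau\tilde R$ unchanged. Hence

$$\tilde e(0)=a^2/T_1,\qquad \tilde e'(0^+)=a^2(1-T_2/T_1).$$

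The initial slope of $\tilde R(\cdot,\tau')$ is $-\tilde e(\tau')$, so the response depends on the time elapsed since the shift. For $T_2<a/2$, Lemma 1 gives $\tilde e\le2a<a^2/T_2$, and the equilibrium liquid is never reached. Equations (23) and (24) describe a particle in an infinite-dimensional random potential, whose ageing is analysed in Ref. [13].

### Several halts and small shifts

Because $\nu_0$ is arbitrary, Theorem 1 can be applied repeatedly to $\nu=\nu_0+\sum_{k=1}^\ell a_k^2q^{p_k}$, starting with the highest degree. This has two consequences.

*Several halts.* Take halt temperatures $T_0>\dots>T_\ell$ with $T_k<a_k/2$ and $T_{k-1}>4a_k$. Sending $p_\ell,\dots,p_{k+1}$ to infinity gives the model truncated at level $k$, with all time spent below $T_k$ deleted. On re-heating to $T_k$, that model resumes where the halt left it. If $p_1\ll\dots\ll p_\ell$ are chosen successively, a single model retrieves all the halts to any prescribed accuracy.

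*Small shifts.* Take $a_k^2=T_A^2/\ell$, and let $\ell\to\infty$ last. Every positive, piecewise Lipschitz history is then warm, including continuous cooling. By (20), the product of the frictions converges, and (8) holds with

$$d\theta=e^{-T_A^2/T^2}dt. \tag{25}$$

This temperature dependence is familiar from diffusion in rough potentials [14]. A wait at $T_m+\Delta T$ counts for more time than a wait at $T_m$ if $\Delta T>0$, and for less if $\Delta T<0$, as observed in Ref. [1]. The scale of the effect is $\Delta T_0=T_m^3/2T_A^2$. For large $T_A$, memory therefore holds to any accuracy between two given temperatures, however close they are.

## IV. RELAXATION IN CONSTANT FIELD

We now take $\nu_0=q^2/2$, whose transition temperature is $T_g=1$. Equation (1) is then the spherical $2+p$ model. Write $\chi_{FC}(t)=\lim_{p\to\infty}\chi(t,0)$.

**Theorem 3.** *Let any fixed admissible history be followed by a halt of length $t_i$ at $T_i\in(4a,1)$.*

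*(i) At the end of the halt, as $t_i\to\infty$,*

$$\chi_{FC}=1+[b_0+o(1)]\sqrt{\frac{\eta(T_i)}{t_i}},\qquad b_0=\frac{\Gamma(1/4)}{4\Gamma(3/4)}\approx0.74. \tag{26}$$

*(ii) The value reached is unchanged during any subsequent cooling and heating in the cold range. On return to $T_i$, the relaxation continues from the same point of the same curve.*

*(iii) During a long stay at any $T>1$, $\chi_{FC}$ tends to $1/T$, whatever the halt was.*

*Proof.* Statement (ii) follows from Theorem 1. For the others we use the known solution of the two-spin model [15], in the time $\theta$. Let

$$\omega(d\lambda)=\frac{\sqrt{\lambda(4-\lambda)}}{2\pi}\,d\lambda,\qquad f(\theta)=\int_0^4e^{-\lambda\theta}\omega(d\lambda).$$

Then $\int_0^\infty f=1$ and $f\sim\theta^{-3/2}/(2\sqrt\pi)$. The response is $f(\theta-v)\sqrt{W(v)/W(\theta)}$, where

$$W(\theta)=f(2\theta)+2\int_0^\theta f(2\theta-2v)T(v)W(v)\,dv. \tag{27}$$

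During the halt, $W=h+k*h$, with the convolution starting at the beginning of the halt. The positive function $h$ contains the first term of (27) and the part of the integral that precedes the halt. The Laplace transform of $f$ obeys $\hat f+1/\hat f=z+2$. Inverting the resolvent across its cut gives

$$k(\theta)=2T_i\int_0^4\frac{e^{-2\lambda\theta}\,\omega(d\lambda)}{(1-T_i)^2+T_i\lambda}.$$

Both $h$ and $k$ are asymptotic to positive multiples of $\theta^{-3/2}$, with derivatives $O(\theta^{-5/2})$. Splitting the convolution at its midpoint shows that the same holds for $W$.

Now

$$\chi_{FC}-1=\int_0^\theta f(\theta-v)\Big[\sqrt{W(v)/W(\theta)}-1\Big]dv-\int_\theta^\infty f.$$

Put $v=\theta y$. The bracket is bounded by $K(1-y)y^{-3/4}$ in absolute value. Dominated convergence gives

$$\sqrt\theta\,(\chi_{FC}-1)\to\frac1{2\sqrt\pi}\Big[\int_0^1\frac{y^{-3/4}-1}{(1-y)^{3/2}}\,dy-2\Big]=-\frac{\Gamma(1/4)}{\Gamma(-1/4)}=b_0.$$

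Since $\theta\sim t_i/\eta(T_i)$, this proves (i).

For $T>1$, the renewal theorem applied to (27) gives $W\sim ce^{2z\theta}$, where $T\hat f(z)=1$. Hence $\chi_{FC}\to\hat f(z)=1/T$. ∎

The FC magnetisation thus overshoots its limiting value and approaches it from above. Compare a reference run that spends a time $t_c$ at $T_i$ with a run that spends $t_c+t_i$. Throughout the cold range, on cooling as well as on heating,

$$M_{FC}=M_{FC}^{\rm ref}-\Delta M,\qquad \Delta M\simeq Hb_0\sqrt{\eta(T_i)}\,\big[t_c^{-1/2}-(t_c+t_i)^{-1/2}\big]. \tag{28}$$

The first relation is exact for $p\to\infty$. The second holds for $t_c\to\infty$ at fixed $t_i/t_c$. This is the step law found empirically in Ref. [1], with $\Delta M$ now calculated. If the field is cut in the cold range, the thermoremanent magnetisation $M_{FC}-M_{ZFC}$ carries the same step.

## V. CONCLUSIONS

The dynamical equations of the spherical spin glass have been shown to produce an imprinted configuration, its exact retrieval, a rejuvenated response and a downward step in the FC magnetisation. For widely separated degrees, the reparametrisation proposed in Ref. [7] is given by (7). No activated process is involved. Rejuvenation occurs while the overlap with the stored configuration tends to one, which supports the view [5] that it need not signal a chaotic rearrangement of the spins.

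The results concern a mean-field model in the limit $p\to\infty$, taken after $N\to\infty$. For a single high-degree term, Theorem 1 does not cover $a/2\le T\le4a$, and we do not claim that these thresholds are sharp. The rejuvenated response is established on amplitude and time scales of order $1/p$. Two observations on Cu(Mn) are not derived: the late upturn of the FC relaxation near $T_g$, and the erasure of the step already slightly above a halt far below $T_g$.
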